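\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\qint}{\int^{q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{An $E_q(2)$-invariant Yang--Mills Action\\ on the Quantum Plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $U(N)$ Yang--Mills action on the $q$-deformed Euclidean plane is constructed which is invariant under both the noncommutative gauge transformations and the quantum group $E_q(2)$. It contains no measure function and no additional field. We obtain it by dressing the field strength with the unitary part of a holomorphic Wilson line. This is done at fixed $q>1$, where the action is non-negative, and to all orders for a star product, where it has the usual classical limit. The vertices are nonlocal for $q\neq1$. We then show that this is unavoidable, by classifying all local actions with both symmetries. Finally we prove that no local deformation of the gauge transformations allows a Yang--Mills vertex in a local $E_q(2)$-invariant action with the Maxwell kinetic term.
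\end{abstract}

\section{Introduction}

On many noncommutative spaces a quantum group takes the place of the isometry group, and field theories on such spaces should respect it. For scalar fields this is easily arranged, by integrating a covariant Lagrangian with the invariant integral, see e.g.\ \cite{CDP}. Gauge fields are more difficult. Their field strength transforms by conjugation even in the abelian case \cite{DN}, so the usual proof of gauge invariance needs a cyclic integral. The invariant integral, however, is typically only a twisted trace.

Meyer and Steinacker \cite{MS} studied this conflict on the plane $\R^2_q$, which is covariant under $E_q(2)$. They made the Yang--Mills action gauge invariant by inserting a factor $(z\bar z)^{-1}$, which violates translation invariance and is still present at $q=1$. They compensated it by the vacuum expectation value of an adjoint scalar or, in the classical limit, by covariant coordinates. In both cases the full action still contains the factor. Deformed gauge transformations were tried in \cite{Meyer}, and earlier on the $q$-deformed fuzzy sphere \cite{GMS}, but according to \cite{MS} no satisfactory prescription was found.

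Much of the later work concerns $\kappa$-Minkowski space, where the same conflict was described in \cite{Moller}. Mathieu and Wallet \cite{MW} showed that for an untwisted calculus, $\kappa$-Poincar\'e invariant actions polynomial in the curvature fail to be gauge invariant. With a twisted calculus they obtained both invariances, in five dimensions. Kurkov \cite{Kurkov} found a gauge invariant action with the correct commutative limit in the Poisson approximation. Yang--Mills actions with a Hopf algebra symmetry are also known for large classes of Drinfeld twists \cite{MvT,BM}, under a unimodularity condition which makes the integral cyclic. To our knowledge, the problem on $\R^2_q$ has remained open.

In the first part of this paper we construct an action with both symmetries (Theorem \ref{th:main}). The calculus, the invariant integral and the gauge transformations are those of \cite{MS}, extended to $U(N)$. The idea is to make the Lagrangian itself gauge invariant, so that cyclicity is never needed. Such dressings go back to Dirac \cite{Dirac}, and ours is a $q$-analog of the parametrization of two-dimensional gauge fields used by Karabali and Nair \cite{KN}. What has to be shown is that the dressing exists on $\R^2_q$ and is covariant under the quantum group. It is nonlocal, but it drops out of the action at $q=1$.

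In the second part we show that the nonlocality is necessary. We first determine all local actions with both symmetries, with any number of derivatives and with adjoint, fundamental and neutral matter (Theorem \ref{th:class}). We do not assume that the Lagrangian is built from the curvature. It turns out that the gauge field can only occur between two fundamental fields. We then admit arbitrary local deformations of the gauge transformations, which need not be covariant, and show that they do not help (Theorem \ref{th:deformed}).

All results concern classical actions. As in \cite{MS}, quantum group invariance is a property of the vertices. Twisted or braided gauge symmetries \cite{ADMSW,GS}, which act with a modified Leibniz rule, are not considered.

\section{The $E_q(2)$-covariant Plane and its Calculus}

This section puts the structures of \cite{MS,CDP,SWZ} into a form adapted to our proofs.

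\subsection{Functions}

The plane $\R^2_q$ is generated by $z$ and $\bar z=z^*$ with $z\bar z=q^2\bar zz$. We write $\rho=z\bar z$, and use two realizations. Each consists of a $*$-algebra $\cA$ containing $z^{\pm1},\bar z^{\pm1}$, an ideal $\cA^c$ of test functions, and a functional $\Tr$ on $\cA^c$. The pairing $\Tr fg=\Tr gf$ between $\cA$ and $\cA^c$ is nondegenerate.

In the \emph{operator approach} $q>1$ is a real number, and
\begin{equation}
z|n\rangle=q^{n-1}|n-1\rangle,\qquad \bar z|n\rangle=q^n|n+1\rangle,\qquad \rho|n\rangle=q^{2n}|n\rangle,\qquad n\in\Z .
\end{equation}
Here $\cA$ consists of the band matrices, i.e.\ those with finitely many nonzero diagonals. The test functions are the matrices with finitely many nonzero entries, and $\Tr$ is $q^2-1$ times the ordinary trace.

In the \emph{star product approach} $q=e^h$ with $h$ formal, and $\cA=C^\infty(\C\setminus0)[[h]]$. We identify $z$ with the classical coordinate $\zeta=x^1+ix^2$. The product, written without a star, is
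\begin{equation}
fg=\mu\circ e^{h(\zeta\pa_\zeta\otimes\bar\zeta\pa_{\bar\zeta}-\bar\zeta\pa_{\bar\zeta}\otimes\zeta\pa_\zeta)}(f\otimes g),
\end{equation}
where $\mu$ is pointwise multiplication. Test functions have compact support in each order of $h$, and $\Tr f=q^{-1}\int f\,|\zeta|^{-2}d^2x$. Poles in $h$ are allowed in intermediate steps.

In both approaches the monomials $e_p=q^{-mn}z^m\bar z^n$, $p=(m,n)\in\Z^2$, satisfy
\begin{equation}\label{weyl}
e_pe_{p'}=q^{p\times p'}e_{p+p'},\qquad p\times p'=mn'-nm' .
\end{equation}
A multilinear identity between products of functions which holds for test functions holds on all of $\cA$. To see this, cut off the arguments far from the matrix entry or the point under consideration.

\subsection{The frame and the derivatives}

The calculus of \cite{MS} has a frame $\theta,\bar\theta$ commuting with all functions. We represent it by a central unitary variable $\vartheta$, with $\vartheta=q\theta$ and $\vartheta^{-1}=q\bar\theta$. Fields of \emph{spin} $s\in\Z$ are the elements of $\cE_s=\cA\vartheta^s$, and test fields are those of $\cE^c_s=\cA^c\vartheta^s$. A one-form is a sum $\alpha=\alpha_++\alpha_-$ with $\alpha_\pm\in\cE_{\pm1}$. Two-forms are identified with functions by means of the invariant volume form, so that
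\begin{equation}
\alpha\wedge\beta=q\,\alpha_+\beta_--q^{-1}\alpha_-\beta_+ .
\end{equation}
The exterior derivative is the graded commutator with $\Theta=w_++w_-$, where
\begin{equation}
w_+=\frac{\bar z^{-1}\vartheta}{q-q^{-1}},\qquad w_-=-w_+^*,\qquad w_-w_+=q^2w_+w_- .
\end{equation}
For $\phi\in\cE_s$ we define
\begin{equation}\label{der}
\pa_\pm\phi=q^{-s}w_\pm\phi-q^s\phi\,w_\pm\ \in\cE_{s\pm1}.
\end{equation}
Then $df=\pa_+f+\pa_-f$ and $d\alpha=\pa_+\alpha_--\pa_-\alpha_+$. With $[m]=(q^m-q^{-m})/(q-q^{-1})$, one has
\begin{equation}\label{dermon}
\pa_+e_{(m,n)}=[m]\,e_{(m,n-1)}\vartheta,\qquad \pa_-e_{(m,n)}=[n]\,e_{(m-1,n)}\vartheta^{-1}.
\end{equation}
At $h=0$, $\vartheta$ becomes $\bar\zeta\zeta^{-1}d\zeta$, and $\pa_+,\pa_-$ act on the coefficient of $(d\zeta)^s$ as $\pa_\zeta,\pa_{\bar\zeta}$.

\subsection{The action of $U_q(e(2))$}

The Hopf algebra $U_q(e(2))$ dual to $E_q(2)$ has translation generators $T,\bar T$ and a rotation generator $J$. We use the group-like element $K=q^{2iJ}$ instead of $J$. The coproduct is $\Delta T=T\otimes K+1\otimes T$, and similarly for $\bar T$. On $\phi\in\cE_s$ the generators act by
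\begin{equation}\label{action}
K\phi=q^{2s}\rho\phi\rho^{-1},\qquad
T\phi=\frac{\phi z^{-1}-z^{-1}K\phi}{1-q^{-2}},\qquad
\bar T\phi=\frac{\phi\bar z^{-1}-\bar z^{-1}K\phi}{1-q^{-2}} .
\end{equation}
Indeed, these operators obey the Leibniz rules given by the coproduct, and they agree with the action of \cite{MS} on $z,\bar z,dz,d\bar z$. We note that
\begin{equation}\label{conj}
Ke_{(m,n)}=q^{2(n-m)}e_{(m,n)},\qquad (K\phi)^*=K^{-1}\phi^*,\qquad (T\phi)^*=-\bar TK^{-1}\phi^* ,
\end{equation}
and the last equation also holds with $T$ and $\bar T$ exchanged.

\begin{Lemma}\label{la:der}
The operators $\pa_\pm$ commute with each other and with $K,T,\bar T$. For $\phi\in\cE_s$ and $\chi\in\cE_t$,
\begin{equation}\label{leibniz}
\pa_\pm(\phi\chi)=q^{-t}(\pa_\pm\phi)\chi+q^s\phi\,\pa_\pm\chi,\qquad (\pa_\pm\phi)^*=\pa_\mp\phi^* .
\end{equation}
\end{Lemma}

\begin{proof}
The equations \eqref{leibniz} are immediate from \eqref{der}. Both $\pa_+\pa_-\phi$ and $\pa_-\pa_+\phi$ equal
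\[
q^{1-2s}w_+w_-\phi-q\,w_+\phi w_--q^{-1}w_-\phi w_++q^{1+2s}\phi w_+w_- .
\]
Finally, $Kw_\pm=w_\pm$, while $Tw_\pm$ and $\bar Tw_\pm$ are multiples of $\rho^{-1}\vartheta^{\pm1}$. Hence $[T,\pa_\pm]\phi$ and $[\bar T,\pa_\pm]\phi$ are multiples of $q^{-s}\rho^{-1}K\phi-q^s\phi\rho^{-1}=0$.
\end{proof}

\section{Invariant Integration}

\subsection{Integral of functions and forms}

The invariant integral \cite{Koelink,MS} of a test function is
\begin{equation}
\qint f=\Tr\rho f .
\end{equation}
For the star product it equals $\int f\,d^2x$, by Lemma 4 of \cite{MS}. It follows from \eqref{action} that $\qint Kf=\qint f$ and $\qint Tf=\qint\bar Tf=0$, and that
\begin{equation}\label{cyclic}
\qint\phi\chi=q^{-2s}\qint\chi\,K\phi,\qquad \qint\alpha\wedge\beta=-\qint\beta\wedge K\alpha
\end{equation}
for $\phi\in\cE_s$, $\chi\in\cE_{-s}$ and one-forms $\alpha,\beta$, provided one factor is a test field. The case $\phi=w_\pm$ is Stokes' theorem $\qint\pa_\pm\chi=0$.

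\subsection{Invariant actions}\label{sec:invariant}

Consider a finite collection $\phi=(\phi^i)$ of fields with given spins.

\begin{Def}\label{def:inv}
An action is called $E_q(2)$-invariant if its Taylor series can be written as $\sum_nV_n(\phi\otimes\dots\otimes\phi)$, where the vertices $V_n$ are multilinear functionals on test fields satisfying
\[
V_n\circ K=V_n,\qquad V_n\circ T=V_n\circ\bar T=0 .
\]
The generators act on tensor products through the coproduct.
\end{Def}

This holds for the integral of any expression built from products and from linear maps commuting with $U_q(e(2))$, which is how invariant actions are formed in \cite{MS}. It implies that the term of order $h^0$ is $E(2)$-invariant.

To define locality, we call the symbols $\pa_+^m\pa_-^n\phi^i$ \emph{letters}, and their formal products \emph{words}. The derivatives act on words by \eqref{leibniz}. A \emph{Lagrangian} is a formal linear combination of nonempty words of spin zero. Its coefficients are constants, and it has finitely many words of each length (in each order of $h$, for the star product).

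\begin{Def}
A local invariant action is a functional $\qint L$, where $L$ is a Lagrangian.
\end{Def}

For the star product, this includes every action with invariant vertices $V_n$ which are multidifferential in each order of $h$. Indeed, integrate by parts so that the first argument of $V_n|_{h=0}$ is not differentiated. Translation invariance then makes the coefficients constant, and rotation invariance makes the total spin zero. We subtract the integral of the corresponding words, divide by $h$, and repeat.

\section{Gauge Transformations, Dressing and Action}

\subsection{Gauge fields}

In this section all fields are $N\times N$ matrices, and $\tr$ is the trace over the color indices. A gauge field is an anti-hermitian test one-form $A$, so that $A_+=-A_-^*$. It is $-i$ times the field of \cite{MS}. The field strength
\begin{equation}
F=(\Theta+A)\wedge(\Theta+A)=dA+A\wedge A
\end{equation}
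is a hermitian test function. A gauge transformation is a unitary $g\in1+\cA^c$, acting by
\begin{equation}\label{gauge}
\Theta+A\ \to\ g^{-1}(\Theta+A)g,\qquad F\to g^{-1}Fg .
\end{equation}
In the star product approach we write $g=e^\Lambda$ and use formal power series in $A$ and $\Lambda$.

We look for a unitary $U[A]$ which transforms as $U\to g^{-1}U$ and depends covariantly on $A$. It will be obtained from the holomorphic Wilson line $M$, defined by
\begin{equation}\label{wilson}
\pa_-M+A_-M=0,\qquad\text{i.e.}\qquad (w_-+A_-)M=Mw_- .
\end{equation}

\subsection{The covariant Cauchy operator}

To solve \eqref{wilson} we need boundary conditions which are stable under the quantum group. They are expressed by a subspace $\cH\subset\cA$. For the star product, $\cH$ consists of the series whose coefficients extend smoothly to $\C$, are holomorphic near $0$ and near $\infty$, and vanish at $\infty$. In the operator approach we set
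\begin{equation}
\cH=\cA^c+P_-\,\C[z]+P_+\,z^{-1}\C[z^{-1}],
\end{equation}
where $P_-$ projects on the states with $n<0$ and $P_+=1-P_-$. All elements of this space are bounded operators on $\ell^2(\Z)$, and $P_-z^k$, $P_+z^{-k}$ are compact for $k>0$.

\begin{Lemma}\label{la:cauchy}
The map $\pa_-:\cH\to\cE^c_{-1}$ is bijective. Its inverse $G$ commutes with $K,T,\bar T$, and so does the map $\bar G\phi=(G\phi^*)^*$ on $\cE^c_1$.
\end{Lemma}

\begin{proof}
For the star product, $\pa_-f$ vanishes wherever $f$ is holomorphic, so $\pa_-$ maps $\cH$ into $\cE^c_{-1}$. At $h=0$ this map is injective by Liouville's theorem, and surjective by convolution with $1/\pi\zeta$. Hence it is bijective on formal series.

In the operator approach, write $f=\sum_kz^kf_k$ with diagonal matrices $f_k$. Then
\[
[z^{-1},f]=\sum_kz^{k-1}g_k,\qquad g_k(n)=f_k(n)-f_k(n+1).
\]
The condition $f\in\cH$ says that $f_k(n)$ is constant for $n\gg0$ and for $n\ll0$, and vanishes for $n\gg0$ if $k\geq0$ and for $n\ll0$ if $k<0$. For finitely supported $g_k$ the unique solution of this kind is
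\begin{equation}\label{green}
f_k(n)=\sum_{l\geq n}g_k(l)\quad(k\geq0),\qquad f_k(n)=-\sum_{l<n}g_k(l)\quad(k<0).
\end{equation}

On functions of $z$ alone, \eqref{action} gives
\[
Kf=f(q^{-2}z),\qquad Tf=\frac{f(z)-f(q^{-2}z)}{(1-q^{-2})z},\qquad \bar Tf=0 .
\]
These operations preserve regularity at $0$ and decay at $\infty$. Moreover, $P_\pm$ commute with band matrices modulo $\cA^c$. Thus $\cH$ is stable under $K^{\pm1},T,\bar T$ in both approaches, and Lemma \ref{la:der} shows that $G$ commutes with them. The statement on $\bar G$ follows from \eqref{conj}.
\end{proof}

\subsection{The invariant action}

For $M\in1+\cH$, equation \eqref{wilson} is equivalent to $M=1-G(A_-M)$. As a power series in the fields it has the unique solution
\begin{equation}\label{series}
\begin{aligned}
M&=1-GA_-+G(A_-\,GA_-)-\dots,\\
M^*&=1+\bar GA_++\bar G\big((\bar GA_+)A_+\big)+\dots .
\end{aligned}
\end{equation}
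We define the dressing as the unitary part of $M$,
\begin{equation}\label{U}
U=M(M^*M)^{-1/2}.
\end{equation}
For the star product this is again a formal series. In the operator approach no expansion is needed. There we call $A$ \emph{regular} if \eqref{wilson} has a solution $M\in1+\cH$ with a bounded inverse.

\begin{Lemma}\label{la:regular}
In the operator approach the following holds.
\begin{itemize}
\item[i)] Let $I\subset\Z$ be a finite interval. Among the gauge fields with entries supported in $I\times I$, there is an open dense set of regular fields which contains $A=0$. On this set $M$ is a rational function of $A_-$, with values in a finite-dimensional space of band matrices.
\item[ii)] If $A$ is regular, then the solution $M\in1+\cH$ is unique, and $\rho^tU\rho^{-t}$ is bounded for all real $t$.
\end{itemize}
\end{Lemma}

\begin{proof}
This is shown in Appendix \ref{app:regular}.
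\end{proof}

\begin{Theorem}\label{th:main}
In both approaches, the action
\begin{equation}\label{S}
S[A]=\qint\tr\,U^*F^2\,U
\end{equation}
is real, gauge invariant and $E_q(2)$-invariant. In the operator approach it is finite and non-negative on the gauge invariant set of regular fields, and vanishes there only for $F=0$. In the star product approach,
\begin{equation}\label{limit}
S[A]=\frac14\int d^2x\,\tr\,(F^0_{12})^2+O(h),
\end{equation}
where $F^0_{12}$ is the ordinary hermitian Yang--Mills field strength.
\end{Theorem}

\begin{proof}
The integrand is hermitian, so $S$ is real. If $M\in1+\cH$ solves \eqref{wilson}, then $g^{-1}M$ solves it for the transformed field \eqref{gauge}. It lies in $1+\cH$ because $\cA^c$ is an ideal. Hence regularity is preserved, and uniqueness gives $M\to g^{-1}M$. Therefore $M^*M$ is invariant, $U\to g^{-1}U$, and the integrand of \eqref{S} is invariant.

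In the operator approach the integrand is a positive operator, and its integral is the sum of its diagonal entries with weights $(q^2-1)q^{2n}$. In terms of the Hilbert--Schmidt norm,
\begin{equation}\label{HS}
S=(q^2-1)\,\big\|F\rho^{1/2}\,(\rho^{-1/2}U\rho^{1/2})\big\|_{HS}^2 .
\end{equation}
The first factor has finite rank and the second is bounded by Lemma \ref{la:regular}, so $S$ is finite. If $S=0$, then $FU|n\rangle=0$ for all $n$, and $F=0$.

Now fix an interval $I$. By Lemma \ref{la:regular}, $M$ is analytic near $A=0$ with respect to the Banach $*$-algebra norm $\max_{t=0,\pm1/2}\|\rho^tX\rho^{-t}\|$. The binomial series for \eqref{U} converges in this norm for small $A$. By \eqref{HS}, $S$ is then real analytic near $A=0$, and its Taylor series is obtained by inserting \eqref{series}. For the star product this series is the definition of $S$. In both cases each Taylor coefficient is a finite sum of integrals of test functions, built from $A_\pm$ by products and the maps $\pa_\pm,G,\bar G$. These maps commute with $U_q(e(2))$ by Lemmas \ref{la:der} and \ref{la:cauchy}. Thus the vertices are invariant.

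Finally, at $h=0$ the product is the pointwise matrix product. Then $U$ cancels under $\tr$, and $F=\frac12F^0_{12}$. This gives \eqref{limit}.
\end{proof}

The first terms are easily written down. With $u=-\frac12(GA_-+\bar GA_+)$ we have $U=1+u+O(A^2)$, and
\begin{equation}
S=\qint\tr\Big(F^2+\big[(dA)^2,u\big]\Big)+O(A^4).
\end{equation}
In particular, the quadratic part is the local invariant Maxwell term. For $N=1$ one has $U=e^u+O(h)$, and \eqref{cyclic} gives
\begin{equation}
S=\qint F^2+2h\int d^2x\,F^2\,(\zeta\pa_\zeta-\bar\zeta\pa_{\bar\zeta})u+O(h^2).
\end{equation}
Fundamental matter needs no dressing. The usual terms $\qint(\nabla_\pm\psi)^*\nabla_\pm\psi$, with $\nabla_\pm\psi=\pa_\pm\psi+A_\pm\psi$ for a scalar $\psi$, have both symmetries and can be added to \eqref{S}.

\section{Local Actions with both Symmetries}

We now ask whether a local action could replace \eqref{S}. The results of this section hold in both approaches.

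\subsection{Total derivatives}

We write $L\simeq L'$ if $L-L'=\pa_+X+\pa_-Y$ for linear combinations of words $X,Y$. With a cyclic integral, commutators integrate to zero as well as total derivatives. We will show that on $\R^2_q$ only total derivatives do.

\begin{Lemma}\label{la:indep}
The following families are linearly independent over $\C$, resp.\ $\C((h))$.
\begin{itemize}
\item[i)] The functions $q^{P}$ on $\Z^d$, where $P$ runs over the polynomials with integer coefficients and no constant term.
\item[ii)] The multilinear maps $(\phi_1,\dots,\phi_n)\mapsto x_0\phi_{\pi(1)}x_1\cdots\phi_{\pi(n)}x_n$ on $\cA$, where $\pi$ runs over the permutations and the $x_j$ over the monomials $e_p$.
\end{itemize}
\end{Lemma}

\begin{proof}
This is shown in Appendix \ref{app:indep}.
\end{proof}

The \emph{type} of a word is its sequence of fields, with the derivatives ignored. It is preserved by $\pa_\pm$. Suppose that one position has been marked in each type. A Lagrangian is in \emph{normal form} if the marked letters carry no derivatives. By \eqref{leibniz}, every Lagrangian is equivalent to one in normal form.

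\begin{Prop}\label{prop}
If $\qint L=0$ for all test fields, then $L\simeq0$. If in addition $L$ is in normal form, then $L=0$.
\end{Prop}

\begin{proof}
Reality conditions on the fields can be ignored, since polynomial identities extend to the complexification. Assume first that $L=\sum_kc_kX_k\chi Y_k$ is a sum of distinct words, each linear in the distinct fields $\chi,\phi_1,\dots,\phi_n$, and that $\chi$ is not differentiated. Since $\chi$ is arbitrary,
\begin{equation}\label{cut}
\sum_kc_k\,Y_k\,\rho\,X_k=0
\end{equation}
for all $\phi_i$. On monomials each derivative lowers the degree by one. So we may fix the number of derivatives, which makes the sum finite.

Expand \eqref{cut} using \eqref{der}. By Lemma \ref{la:indep}, each ordering of the $\phi_i$ can be treated separately, say $\phi_1\cdots\phi_n$. We obtain a linear relation between tensors $x_0\otimes\dots\otimes x_n$ of Laurent monomials in $w_\pm$. Each derivative of $\phi_i$ contributes a factor $w_\pm$ to slot $i-1$ or to slot $i$. Negative powers come only from $\rho$, which is a multiple of $(w_+w_-)^{-1}$.

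Suppose that some word with $c_k\neq0$ has $\rho$ in slot $j$. Give each tensor the weight $\sum_i|i-j|\deg x_i$, where $\deg w_\pm=1$. A word with $\rho$ in slot $j$ has exactly one tensor of maximal weight, obtained by always choosing the slot farther from $j$. This tensor has a nonzero coefficient, has $x_j\propto\rho$, and determines the word. Among these words with $c_k\neq0$, take one whose maximal weight is largest. Its leading tensor occurs in none of the others. Nor does it occur in a word with $\rho$ in a different slot, which has no negative powers in slot $j$. This contradicts \eqref{cut}. Hence all $c_k$ vanish.

For general $L$ we separate the different lengths and polarize. This gives Lagrangians which are multilinear in distinct fields, and in which each ordering is a copy of the part of $L$ of one type. Removing the derivatives from one of the fields preserves the orderings, and by the above the result is zero. So each type in $L$ is a total derivative. If $L$ is in normal form, take one type, give its positions distinct fields, and apply the first step with $\chi$ at the marked position.
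\end{proof}

\subsection{The classification}

Besides $A$ we admit adjoint fields $\varphi$, fundamental fields $\psi$ and their conjugates, and neutral fields, all with arbitrary integer spins. The gauge transformations are
\begin{equation}\label{inf}
\delta A=d\Lambda+[A,\Lambda],\qquad\delta\varphi=[\varphi,\Lambda],\qquad\delta\psi=-\Lambda\psi,\qquad\delta\psi^*=\psi^*\Lambda .
\end{equation}
Each matrix entry counts as a separate field, so nothing is assumed about the color structure of $L$. Covariant derivatives $\nabla_\pm$ are defined by \eqref{der}, with $w_\pm$ replaced by $w_\pm+A_\pm$ on each side where the field has a color index.

A \emph{meson} is a matrix product $\psi^*\varphi_1\cdots\varphi_k\psi'$ with $k\geq0$. Here each $\varphi_i$ is an adjoint field or $F$, and every factor may carry covariant derivatives. Derivatives of neutral fields, of any order $\geq0$, are also counted as mesons.

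\begin{Theorem}\label{th:class}
A local invariant action $\qint L$ is invariant under \eqref{inf} if and only if $L$ is, up to a total derivative, a formal linear combination of products of mesons. In particular, if the only fields are $A$ and adjoint matter, then the action is zero.
\end{Theorem}

\begin{proof}
Mesons are gauge invariant, so the condition is sufficient. Conversely, let $\qint L$ be gauge invariant, with $L$ in normal form with respect to the first letter. Proposition \ref{prop}, with the entries of $\Lambda$ as additional fields, gives $\delta L\simeq0$.

Discard all words containing a derivative of $\Lambda$. Their span is stable under $\pa_\pm$. In the quotient, $\pa_\pm$ commute with deleting the letter $\Lambda^i{}_j$ from a given position. Hence the coefficient of $\Lambda^i{}_j$ at a given position is a total derivative. It is in normal form, and therefore zero.

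This says that for each gap between consecutive letters, and for each end of a word, $L$ is annihilated by the action of $gl(N)$ on the color indices adjacent to that place. These are the column index of the letter on the left and the row index of the letter on the right, if they exist. If exactly one exists, then the unit matrix acts by $\pm1$, and the term must be absent. If both exist, they must be contracted. Thus $L$ is a sum of products of neutral letters and of matrix products $\psi^*\cdots\psi'$, whose factors carry ordinary derivatives.

In particular, each word begins with an undifferentiated $\psi^*$ or neutral field. The same is true of $\delta L$, so $\delta L=0$ by Proposition \ref{prop}. The variation preserves the number of matter fields, and also the number of derivatives plus the number of $A$'s. We may fix both numbers. Let $L'$ be the part of $L$ with the fewest $A$'s. Then $L'$ is annihilated by the substitution $A\to d\Lambda$ at each single position. For polynomials $Q_\pm$ in the derivatives this substitution reads
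\[
Q_+A_++Q_-A_-\ \to\ (Q_+\pa_++Q_-\pa_-)\Lambda ,
\]
and its kernel consists of the derivatives of $dA$. So $L'$ contains $A$ only through $dA$. Replacing $dA$ by $F$ and $\pa_\pm$ by $\nabla_\pm$ turns $L'$ into a polynomial in mesons. After subtracting it from $L$, we are left with an invariant expression of the same form with more $A$'s and fewer derivatives. The claim follows by induction.
\end{proof}

Therefore no model with adjoint scalars, of the kind proposed in Section 5 of \cite{MS}, can be completed to a local action with both symmetries. A Higgs field in the fundamental representation does work. If $\Phi\in1+\cA^c$ is a matrix of $N$ fundamental scalars, then
\begin{equation}
\qint\tr\Big(\Phi^*F^2\Phi+\sum_\pm(\nabla_\pm\Phi)^*\nabla_\pm\Phi+(\Phi^*\Phi-1)^2\Big)
\end{equation}
has both symmetries exactly, and its vacuum $\Phi=1$, $A=0$ is $E_q(2)$-invariant. The gauge field is then massive, however, in contrast to \eqref{S}.

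\section{Deformed Gauge Transformations}

It remains possible that a local invariant action has a gauge symmetry other than \eqref{inf}. We settle this for the Yang--Mills interaction, using the star product. Let $A^a$ be finitely many anti-hermitian one-forms, and consider a real local invariant action
\begin{equation}\label{general}
S=\qint L,\qquad L=dA^a\,dA^a+L_3+L_4+\dots ,
\end{equation}
where $L_n$ has degree $n$ in the fields. Repeated color indices are summed. We admit all transformations of the form
\begin{equation}\label{deformed}
\delta A=R_0(\Lambda)+R_1(\Lambda,A)+\tfrac12R_2(\Lambda,A,A)+\dots,\qquad R_0(\Lambda)^a=d\Lambda^a+O(h).
\end{equation}
In each order of $h$, the $R_n$ are multidifferential operators with arbitrary smooth coefficients on $\C\setminus0$. Neither covariance nor closure is assumed. The \emph{dimension} of a word is the number of fields plus the number of derivatives, so the Yang--Mills vertices have dimension four.

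\begin{Theorem}\label{th:deformed}
If \eqref{general} is invariant under \eqref{deformed}, then the parts of $L_3$ and $L_4$ of dimension four are total derivatives.
\end{Theorem}

In particular, the classical limit of such an action cannot be Yang--Mills theory for any nonabelian compact Lie algebra. Moreover, the action $\qint\tr F^2$ without measure function has no gauge symmetry \eqref{deformed}, even for $N=1$. The proof occupies the rest of this section.

\subsection{Ward identities}

We use the standard order by order conditions for consistent interactions, cp.\ \cite{BH}. We work on the slit plane $\C\setminus(-\infty,0]$. There every two-form and every closed one-form is exact, and a closed test one-form is the differential of a test function. These facts hold at $h=0$, and follow by induction in the powers of $h$.

Write $S=\sum_nS_n(A,\dots,A)/n!$ with symmetric $S_n$. By locality, $S_n$ is defined as soon as one argument is a test field. From \eqref{cyclic},
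\[
S_2(A',A)=\qint dA'^a\,(1+K)dA^a=\qint A'^a\wedge d(1+K)dA^a .
\]
Since $1+K=2+O(h)$ is invertible, the linearized field equation says that the $dA^a$ are constant. Invariance in lowest order thus makes $dR_0(\Lambda)$ constant, hence zero for a test function $\Lambda$. So $R_0(\Lambda)=d\Lambda'$ with a test function $\Lambda'=\Lambda+O(h)$. Using $\Lambda'$ as parameter, we may assume $R_0=d$. The next two orders give
\begin{gather}
S_3(d\Lambda,A_1,A_2)+S_2(R_1(\Lambda,A_1),A_2)+S_2(R_1(\Lambda,A_2),A_1)=0,\label{N3}\\
S_4(d\Lambda,A_1,A_2,A_3)+\sum_{\rm cyc}\big\{S_3(R_1(\Lambda,A_1),A_2,A_3)+S_2(R_2(\Lambda,A_1,A_2),A_3)\big\}=0 .\label{N4}
\end{gather}
Let the $A_i$ solve the linearized equation. Then
\begin{equation}\label{W3}
S_3(d\Lambda,A_1,A_2)=0 .
\end{equation}
Hence the one-form which represents $S_3(\cdot,A_i,A_j)$ is closed, and there exist fields $A_{ij}$ with
\begin{equation}\label{second}
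S_2(\cdot,A_{ij})+S_3(\cdot,A_i,A_j)=0 .
\end{equation}
By \eqref{second} and \eqref{N3},
\[
S_3(R_1(\Lambda,A_1),A_2,A_3)=-S_2(R_1(\Lambda,A_1),A_{23})=S_3(d\Lambda,A_1,A_{23}).
\]
For any choice of the $A_{ij}$, equation \eqref{N4} therefore becomes
\begin{equation}\label{W4}
S_4(d\Lambda,A_1,A_2,A_3)+\sum_{\rm cyc}S_3(d\Lambda,A_1,A_{23})=0 .
\end{equation}
The identities \eqref{W3} and \eqref{W4} no longer involve the $R_n$.

They also hold for the part of $L$ of dimension four alone. Indeed, the substitution $\tau_t:\zeta\to t\zeta$, with $t>0$ and $\vartheta$ fixed, preserves the star product. Under $A\to A^t=t\,\tau_tA$ we have $d\Lambda\to d\tau_t\Lambda$, and the integral of a word of dimension $\ell$ is multiplied by $t^{\ell-2}$. So \eqref{W3} holds in each dimension $\ell$, and we can solve \eqref{second} in each dimension, with solutions $A^{(\ell)}_{ij}$. Only $\ell\geq4$ occurs, since three undifferentiated fields have odd spin. Now apply \eqref{W4} to $\tau_t\Lambda$, $A_i^t$ and $\sum_\ell t^{\ell-4}(A^{(\ell)}_{ij})^t$. In each order of $h$ this gives a polynomial in $t$, whose coefficient of $t^2$ is the identity in dimension four. From now on we assume that $L$ has dimension four.

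\begin{Lemma}\label{la:form}
The identities \eqref{W3} and \eqref{W4} imply that
\begin{equation}\label{FF}
L\simeq F^aF^a,\qquad F^a=dA^a+C^a_{bc}\,A^b\wedge A^c ,
\end{equation}
with constants $C^a_{bc}\in\C[[h]]$ satisfying $\overline{C^a_{bc}}=C^a_{cb}$.
\end{Lemma}

\begin{proof}
This is shown in Appendix \ref{app:form}.
\end{proof}

\subsection{Backgrounds of constant curvature}

\begin{proof}[Proof of Theorem \ref{th:deformed}]
We must show that $C=0$. Put $B_a=(1+K)F^a$, and denote the action of $K$ by a tilde. By \eqref{cyclic}, the variation of \eqref{FF} is $\qint\delta F^aB_a=\qint\delta A^c\wedge E_c$, where
\begin{equation}\label{E}
E_c=dB_c+C^a_{cb}A^bB_a-C^a_{bc}B_a\tilde A^b .
\end{equation}
We regard $C$ as a product on color space, with associator $\alpha^e_{bcd}=C^a_{bc}C^e_{ad}-C^a_{cd}C^e_{ba}$. In the combination
\[
I_c=dE_c+C^a_{cb}A^b\wedge E_a+C^a_{bc}E_a\wedge\tilde A^b
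\]
the terms with $dB$ cancel. Eliminating $dA$ in favor of $F$, we find
\begin{equation}\label{I}
\begin{aligned}
I_c={}&C^a_{cb}F^bB_a-C^a_{bc}B_a\tilde F^b\\
&+\alpha^e_{cbd}\,A^b\wedge A^dB_e+\alpha^e_{dcb}\,A^b\wedge B_e\tilde A^d+\alpha^e_{bdc}\,B_e\tilde A^b\wedge\tilde A^d .
\end{aligned}
\end{equation}
Insert $A=\sum_it_iA_i+\sum_{i<j}t_it_jA_{ij}$, with commuting parameters $t_1,t_2,t_3$ of square zero. By \eqref{second}, $E$ is proportional to $t_1t_2t_3$, and \eqref{W4} says that $dE=0$. Hence $I=0$. We evaluate this for two choices of the $A_i$, using an arbitrary real constant vector $\beta$.

First let $dA_1=\beta$. For $i=2,3$ let $A_i=\xi_i\,de_{p_i}$ with constant color vectors $\xi_i$, so that $\tilde A_i=k_iA_i$ with $k_i=q^{2(n_i-m_i)}$. We can solve \eqref{second} for $A_{23}$ such that $F$ has no term $t_2t_3$. Then $F$ and $B$ are both proportional to $t_1$, and \eqref{I} gives
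\[
\beta_e\big(\alpha^e_{cbd}+k_3\,\alpha^e_{dcb}+k_2k_3\,\alpha^e_{bdc}\big)A^b_2\wedge A^d_3+(2\leftrightarrow3)=0 .
\]
The coefficient of the monomial $de_{p_2}\wedge de_{p_3}$ is $q^{p_2\times p_3}$ times a nonzero Laurent polynomial in the $q^{m_i},q^{n_i}$, see \eqref{g} below. The second term carries $q^{-p_2\times p_3}$ instead. By Lemma \ref{la:indep} each term vanishes, and so does each coefficient in the bracket. Thus $C$ is associative.

Next let $A_1=A_2$ with $dA_1=\beta$, and let $A_3=\xi\,de_p$ with $Ke_p=k\,e_p$. Define the matrices
\[
\Gamma_{cb}=\beta_aC^a_{cb},\qquad\Gamma'_{ca}=(C^a_{cb}-C^a_{bc})\beta_b .
\]
The coefficient of $t_1t_2$ in \eqref{I} gives
\begin{equation}\label{I12}
(\Gamma-\Gamma^T)\beta=0 .
\end{equation}
By \eqref{E}, we can solve \eqref{second} for $A_{13}=A_{23}$ such that the coefficients of $t_1t_3$ and $t_2t_3$ in $B$ both equal $-2(\Gamma-k\Gamma^T)\xi\,e_p$. Those of $F$ are obtained on dividing by $1+k$. The coefficient of $t_1t_2t_3$ in \eqref{I} then gives
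\begin{equation}\label{I123}
\big[\,2(\Gamma-k\Gamma^T)+(1+k)\Gamma'\,\big](\Gamma-k\Gamma^T)=0 .
\end{equation}
This holds for all $k\in q^{2\Z}$, hence identically in $k$. At $k=-1$ it reads $(\Gamma+\Gamma^T)^2=0$. Since $\Gamma$ is hermitian, $\Gamma+\Gamma^T$ is real and symmetric. A sum of squares in $\R[[h]]$ vanishes only if each term does, so $\Gamma^T=-\Gamma$.

Thus $C^a_{bc}$ is imaginary and antisymmetric in $b,c$. By \eqref{I12} it is totally antisymmetric. For a product which is associative and antisymmetric,
\[
(xy)v=x(yv)=-(yv)x=-y(vx)=(vx)y=v(xy)=-(xy)v ,
\]
so that $C^a_{bc}C^e_{ad}=0$. Taking $d=b$ and $e=c$ gives $\sum_a(C^a_{bc})^2=0$. Hence $C=0$.
\end{proof}

For the abelian field strength of \cite{MS} one has $C=1$, and the left-hand side of \eqref{I123} is $2\beta^2(1-k)^2$. This obstruction is of order $h^2$, so it is not visible in a first order calculation.

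Theorem \ref{th:deformed} also applies in the presence of matter, if the action has no terms linear in the matter fields: one simply sets them to zero. It does not decide whether an abelian field without self-interaction can couple locally to charged matter with deformed gauge transformations. For the transformations \eqref{inf} this is excluded by Theorem \ref{th:class}, which allows no Maxwell term.

\appendix

\section{Mathematical Appendix}

\subsection{Proof of Lemma \ref{la:regular}}\label{app:regular}

We use the analytic Fredholm theorem \cite[Theorem VI.14]{RS}: if $Y(\lambda)$ is an analytic family of compact operators on a connected open subset of $\C$, then $1+Y(\lambda)$ is invertible either nowhere or outside a discrete subset.

\begin{proof}
i) Let $\phi\in\cE^c_{-1}$ be supported in $I\times I$. We claim that a nonzero entry $(n-k,n)$ of $G\phi$ whose row $n-k$ lies in $I$ also has $n\in I$. For $k\geq0$ we have $n\geq n-k\geq\min I$, and \eqref{green} gives $n\leq\max I$. For $k<0$ we have $n<n-k\leq\max I$, and \eqref{green} gives $n>\min I$.

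Consequently $\phi\mapsto A_-G\phi$ is an endomorphism of the finite-dimensional space of such $\phi$. Whenever $1+A_-G$ is invertible on this space,
\[
M=1-G\big((1+A_-G)^{-1}A_-\big)
\]
solves \eqref{wilson}. It is rational in $A_-$ and takes values in a finite-dimensional space. The set of fields for which this $M$ is defined and invertible is open and contains $0$.

To see that it is dense, replace $A_-$ by $\lambda A_-$ with $\lambda\in\C$. Modulo compact operators $M$ equals $P_++c(\lambda)P_-$, where $c(\lambda)$ is a rational $N\times N$ matrix with $c(0)=1$. For all but finitely many $\lambda$, $M$ is defined and $c$ is invertible. The analytic Fredholm theorem, applied to $(P_++c^{-1}P_-)M$, shows that $M$ is invertible for all but countably many $\lambda$.

ii) We use the argument of Combes and Thomas \cite{CT}. Let $X$ be a bounded invertible band matrix with compact off-diagonal part. The family $X_t=\rho^tX\rho^{-t}$ multiplies the $k$-th diagonal by $q^{-2kt}$. It is therefore entire in $t$, and $X_t-X$ is compact. So the set of $t$ for which $X_t$ is not invertible is discrete. Since $\rho^{is}$ is unitary for real $s$, this set is invariant under imaginary translations, and hence empty. The matrix entries of $X_t^{-1}$ and $\rho^tX^{-1}\rho^{-t}$ agree for imaginary $t$, and thus for all $t$. It follows that $\rho^tX^{-1}\rho^{-t}$ is bounded.

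This applies to $X=M$, and to $X=\lambda-M^*M$ for $\lambda$ outside the spectrum of $M^*M$. Writing $(M^*M)^{-1/2}$ as a contour integral of the resolvent, we see that $\rho^tU\rho^{-t}$ is bounded.

Finally, let $M'\in1+\cH$ be another solution of \eqref{wilson}. The operators $M^{\pm1}$, $M'$ and $z^{-1}$ preserve the intersection of the domains of all $\rho^t$. On this space the bounded operator $Y=M^{-1}M'$ commutes with $z^{-1}$. So the $k$-th diagonal of $Y$ is a constant color matrix times $z^k$. As $z^k$ is unbounded for $k\neq0$, $Y$ is constant. Comparing the diagonal entries of $M'=MY$ for $n\gg0$ gives $Y=1$.
\end{proof}

\subsection{Proof of Lemma \ref{la:indep}}\label{app:indep}

\begin{proof}
i) Let $q>1$ be real, and let $P_1,\dots,P_r$ be distinct. Choose $p\in\Z^d$ such that the values $P_j(p)$ are distinct. The differences of the polynomials $t\mapsto P_j(tp)$ are then nonzero and vanish at $t=0$, so they tend to $\pm\infty$ for $t\to\infty$. In any nontrivial linear combination one term therefore dominates the others, which proves independence. In particular, there are points $p_i$ with $\det(2^{P_j(p_i)})\neq0$. So $\det(q^{P_j(p_i)})$ is a nonzero Laurent polynomial in $q$, and it does not vanish at $q=e^h$. This proves the formal case.

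ii) Put $x_j=e_{c_j}$ and $\phi_i=e_{p_i}$. By \eqref{weyl}, the value of the map is a nonzero constant times $q^Pe_{\sum c_j+\sum p_i}$, where
\[
P=\sum_{i<j}p_{\pi(i)}\times p_{\pi(j)}+\sum_i(c_0+\dots+c_{i-1}-c_i-\dots-c_n)\times p_{\pi(i)} .
\]
The quadratic part of $P$ determines $\pi$. The linear part, together with $\sum c_j$, determines all $c_j$. The claim now follows from i).
\end{proof}

\subsection{Proof of Lemma \ref{la:form}}\label{app:form}

\begin{proof}
\emph{Three pure gauge fields.} The words of $L_3$ have three fields and one derivative. The letters $\pa_+A_+$ and $\pa_-A_-$ can be removed by partial integration. Each term then consists of one $A_+$, one $A_-$, and either $dA$ or $\pa_+A_-+\pa_-A_+$, in some order.

By \eqref{W3} and Proposition \ref{prop}, $L_3$ becomes a total derivative for $A=d\Lambda$. Fix the colors, and consider the term with $\pa_+A_-+\pa_-A_+$ at position $i$, $A_+$ at position $j$ and $A_-$ at position $l$. Substitute $A=d\Lambda$ and pass to the normal form with position $i$ marked. The word with $\pa_+^2\Lambda$ at $j$ and $\pa_-^2\Lambda$ at $l$ arises from this term only, because the other five such terms have $\pa_-$ at $j$ or $\pa_+$ at $l$. So its coefficient is zero, and
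\[
L_3\simeq\sum_{\eps=\pm}\Big(x^{a\eps}_{bc}\,dA^a\,A^b_\eps A^c_{-\eps}+y^{a\eps}_{bc}\,A^b_\eps A^c_{-\eps}\,dA^a+v^{a\eps}_{bc}\,A^c_{-\eps}\,dA^a\,A^b_\eps\Big).
\]
Since $S$ is real, we may replace this expression by its hermitian part. Then
\begin{equation}\label{real}
\overline{x^{a\eps}_{bc}}=y^{a\eps}_{cb},\qquad\overline{v^{a\eps}_{bc}}=v^{a\eps}_{cb} .
\end{equation}

\emph{Four pure gauge fields.} Let $A_i=d\Lambda_i$ for $i=0,\dots,3$, where $\Lambda_0$ is a test function. By \eqref{cyclic} we have $S_3(A',A_i,A_j)=\qint dA'^a\,W^a_{ij}$, with
\[
W^a_{ij}=\sum_\eps\Big((x^{a\eps}_{bc}+y^{a\eps}_{bc}K)(A^b_{i,\eps}A^c_{j,-\eps})+q^{2\eps}v^{a\eps}_{bc}\,A^b_{i,\eps}\,KA^c_{j,-\eps}\Big)+(i\leftrightarrow j).
\]
We can take $dA_{ij}=-(1+K)^{-1}W_{ij}$, and \eqref{W4} becomes
\begin{equation}\label{exchange}
S_4(A_0,A_1,A_2,A_3)=\sum_{\rm cyc}\qint\big((1+K)^{-1}W^a_{23}\big)\,W^a_{01} .
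\end{equation}
For $i=1,2,3$, let $\Lambda_i$ be the monomial $e_{p_i}$ in a single color $b_i$. By cyclicity of $\Tr$, equation \eqref{exchange} has the form $\Tr\Lambda_0^aY^a=0$ with Laurent polynomials $Y^a$, so $Y^a=0$. The coefficient of $e_0$ is also a trace on Laurent polynomials. Hence \eqref{exchange} remains true if $\Tr$ is replaced by this functional and $\Lambda_0$ by $e_{p_0}$ in a color $b_0$. We take $p_0=(1,1)-p_1-p_2-p_3$.

From \eqref{weyl} and \eqref{dermon},
\begin{equation}\label{g}
\begin{gathered}
\pa_\eps e_{p_i}\,\pa_{-\eps}e_{p_j}=q^{p_i\times p_j}\,g^\eps_{ij}\,e_{p_i+p_j-(1,1)},\\
g^+_{ij}=[m_i][n_j]\,q^{n_i+m_j-1},\qquad g^-_{ij}=[n_i][m_j]\,q^{1-m_i-n_j}.
\end{gathered}
\end{equation}
The coefficient of this monomial in $W^a_{ij}$ is thus $q^{p_i\times p_j}\gamma^a_{ij}+(i\leftrightarrow j)$, where
\[
\gamma^a_{ij}=\sum_\eps\big(x^{a\eps}+k_ik_j\,y^{a\eps}+q^{2\eps}k_j\,v^{a\eps}\big)_{b_ib_j}\,g^\eps_{ij},\qquad k_i=q^{2(n_i-m_i)} .
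\]
Every term of \eqref{exchange} is now a rational function of $\mu_i=q^{m_i}$ and $\nu_i=q^{n_i}$, $i=1,2,3$, times $q^Q$ with a quadratic form $Q$. After clearing denominators, Lemma \ref{la:indep} allows us to treat each $Q$ separately and to regard the $\mu_i,\nu_i$ as indeterminates. For $Q=p_1\times p_2+p_1\times p_3+p_2\times p_3$ we find that
\[
\eta\,\frac{\gamma^a_{01}\gamma^a_{23}}{1+k_2k_3}+\eta'\,\frac{\gamma^a_{30}\gamma^a_{12}}{1+k_1k_2}
\]
is a Laurent polynomial, with certain nonzero monomials $\eta,\eta'$. Therefore $\gamma^a_{01}\gamma^a_{23}$ vanishes for $k_2k_3=-1$.

We impose this by setting $\mu_2\mu_3=2$ and $\nu_2\nu_3=2\sqrt{-1}$. Then $\mu_0\mu_1=q/2$ and $k_0k_1=-1$, while $\mu_1,\nu_1,\mu_3,\nu_3$ remain free. For $(i,j)=(0,1)$ or $(2,3)$, the four functions $g^\pm_{ij}$, $k_jg^\pm_{ij}$ of $\mu_j,\nu_j$ are linearly independent. Indeed, at $\mu_j=1$ we have $g^-_{ij}=0$ and $g^+_{ij}\neq0$, while $k_j=\nu_j^2$ is not constant. So a linear relation cannot involve $g^+_{ij}$, and then it cannot involve $g^-_{ij}$ either.

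It follows that $\sum_ac^ac'^a=0$ for any two of the vectors $(x^{a\eps}_{bc}-y^{a\eps}_{bc})_a$ and $(v^{a\eps}_{bc})_a$. By \eqref{real}, this set of vectors is closed under complex conjugation up to signs. Hence $\sum_a|c^a|^2=0$ for each of them, and we conclude that $x=y$ and $v=0$.

\emph{The quartic vertex.} We now have
\[
L\simeq(dA^a+X^a)(dA^a+X^a)+L_4',\qquad X^a=\sum_\eps x^{a\eps}_{bc}A^b_\eps A^c_{-\eps},
\]
where $L_4'$ is quartic and has no derivatives. Moreover $W_{ij}=(1+K)X_{ij}$, where $X_{ij}$ is the polarization of $X$. By \eqref{cyclic}, the right-hand side of \eqref{exchange} is the polarization of $\qint X^aX^a$. So $L_4'$ becomes a total derivative for $A=d\Lambda$. Take a word of $L_4'$, with its two letters $A_+$ at positions $i$ and $j$, and pass to the normal form with $i$ marked. For given colors, the word with $\pa_+^2\Lambda$ at $j$ arises from this term only. Hence $L'_4=0$.

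\emph{One field of constant curvature.} Finally, take $dA_1=\beta$ constant and $A_2=d\Lambda'$ in \eqref{W3}. This shows that each $X^a$ integrates to zero for $A=d\Lambda$. By \eqref{leibniz},
\[
X^a(d\Lambda)\simeq-\big(q^{-1}x^{a+}_{bc}+q\,x^{a-}_{bc}\big)\,\Lambda^b\,\pa_+\pa_-\Lambda^c .
\]
Proposition \ref{prop} now gives $x^{a+}_{bc}=q\,C^a_{bc}$ and $x^{a-}_{bc}=-q^{-1}C^a_{bc}$ for some constants $C^a_{bc}$. This is \eqref{FF}, and the reality condition follows from \eqref{real}.
\end{proof}

\end{document}
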